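\documentclass[12pt]{amsart}
\usepackage{amssymb, enumerate}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Eigenfunction restriction to arbitrary sets]{Restriction of eigenfunctions to arbitrary sets: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eswarathasan and Pramanik estimated the $L^p$ norms of Laplace-Beltrami eigenfunctions on arbitrary Borel subsets of a compact Riemannian manifold. We give a short, self-contained proof of their estimates, in every dimension and with no additional loss. It uses no Fourier integral operators, stationary phase or transport equations.

The point is that the kernel of the spectral projector need not be known pointwise. An approximation within $O(\lambda^{-1})$ in the $L^2$ operator norm is enough, and this follows from one identity for spherical means and Gronwall's inequality.
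\end{abstract}

\maketitle

\section{Introduction}

\noindent How large can an eigenfunction of high frequency be on a small set? When the set is a submanifold, the answer depends on its dimension. A theorem of Eswarathasan and Pramanik \cite{EP22} gives bounds of the same kind for sets with no smooth structure at all. The purpose of this article is to prove that theorem by elementary means.

Throughout, $(M,g)$ is a smooth, compact, connected Riemannian manifold of dimension $n \geq 2$, without boundary. We write $d_g$ for its distance, $B(x;r)$ for its open balls, $dy$ for its volume measure and $\Delta$ for its Laplace-Beltrami operator. The symbol $\varphi_\lambda$ stands for any solution of
\[ -\Delta \varphi_\lambda = \lambda^2 \varphi_\lambda, \qquad \|\varphi_\lambda\|_{L^2(M)} = 1, \qquad \lambda \geq 1. \]
Constants never depend on $\lambda$ or $\varphi_\lambda$.

\subsection{Literature review}
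The bound $\|\varphi_\lambda\|_\infty \leq C\lambda^{(n-1)/2}$ is classical \cite{Ho68}. We recall, for context only, two extensions of it to large finite exponents.

\begin{theorem}[Sogge \cite{Sog88}]
If $p \geq 2(n+1)/(n-1)$, then $\|\varphi_\lambda\|_{L^p(M)} \leq C \lambda^{\frac{n-1}{2} - \frac np}$.
\end{theorem}

\begin{theorem}[Burq, G\'erard and Tzvetkov \cite{BGT07}; Hu \cite{Hu09}]
Let $\Sigma \subset M$ be a smooth compact submanifold of dimension $d$. If $d = n-1$ and $p > 2n/(n-1)$, or if $d \leq n-2$ and $p > 2$, then $\|\varphi_\lambda\|_{L^p(\Sigma)} \leq C \lambda^{\frac{n-1}{2} - \frac dp}$.
\end{theorem}

\noindent In \cite{EP22}, the integer $d$ is replaced by the growth exponent of a measure. On surfaces, Gao, Miao and Xi \cite{GMX} have since found the sharp exponents for all $p \geq 2$, up to a factor $\lambda^\epsilon$. Hou and Huang \cite{HH} obtained refinements for measures on geodesics.

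These three papers all rely on an oscillatory integral representation of the smoothed spectral projector, which comes from a parametrix for the wave group. The Hadamard parametrix is a more classical way to obtain the same information; see \cite{So14} and the discussion in \cite{FS17}. It requires solving a number of transport equations that grows with $n$, in order to make the remainder small pointwise. The proof below needs neither construction.

\subsection{Main results}
Theorems \ref{thm-sets}--\ref{thm-sharp} contain the theorems with the same numbers in \cite{EP22}. What is new is the proof. For $\alpha > 0$ and $2 \leq p \leq \infty$, put
\[ \vartheta_p(\alpha) := \max\Bigl\{ \frac{n-1}{4},\ \frac{n-1}{2} - \frac{\alpha}{p} \Bigr\}. \]
The two entries agree at $p_*(\alpha) := 4\alpha/(n-1)$.

\subsubsection{Borel sets}

\begin{theorem} \label{thm-sets}
Let $\Gamma \subseteq M$ be a Borel set of Hausdorff dimension $s > 0$, and let $0 < \kappa < s$. There is a probability measure $\nu^{(\kappa)}$ supported on $\Gamma$ such that $\nu^{(\kappa)}(B(x;r)) \leq C_\kappa r^{s-\kappa}$ for all $x \in M$ and $r > 0$, and
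\[ \|\varphi_\lambda\|_{L^p(\Gamma, \nu^{(\kappa)})} \leq C_{\kappa,p}\, \lambda^{\vartheta_p(s - \kappa)} \qquad \text{for all } 2 \leq p \leq \infty. \]
\end{theorem}

\noindent {\bf Remark:} In \cite{EP22}, the set $\Gamma$ lies in a chart of a $d$-dimensional submanifold and $s = d(1-\epsilon)$. The bound $(1+\lambda)^{\theta_p}\Theta(\lambda;\kappa,p)$ stated there is comparable to $\lambda^{\vartheta_p(s-\kappa)}$, apart from an extra logarithm at $p = p_*(s-\kappa)$.

\subsubsection{Measures with a ball growth condition}
Call $\Psi : [1,\infty) \to [1,\infty)$ \emph{admissible} if it is nondecreasing on some half-line $[t_0, \infty)$. The functions of slow growth in \cite{EP22} are admissible.

\begin{theorem} \label{thm-ball}
Let $\alpha > 0$ and let $\Psi$ be admissible. Suppose that $\nu$ is a probability measure on a Borel set $\Gamma \subseteq M$, with
\begin{equation} \label{ball}
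\nu(B(x;r)) \leq C_0\, r^\alpha\, \Psi(1/r) \qquad \text{for } x \in \Gamma,\ 0 < r \leq 1.
\end{equation}
Then for $2 \leq p \leq \infty$,
\[ \|\varphi_\lambda\|_{L^p(\Gamma,\nu)} \leq C \lambda^{\vartheta_p(\alpha)} \bigl[ \Psi(\lambda) L_p(\lambda) \bigr]^{1/p}. \]
Here $L_p(\lambda) = \log(1+\lambda)$ if $p = p_*(\alpha)$, and $L_p(\lambda) = 1$ otherwise. The constant $C$ depends only on $M$, $p$, $\alpha$, $\Psi$ and $C_0$.
\end{theorem}

\subsubsection{Sharpness on the sphere}
The exponent $\vartheta_p(\alpha)$ cannot be lowered in general when $p \geq \max(2, p_*(\alpha))$.

\begin{theorem} \label{thm-sharp}
Let $\nu$ be a probability measure on $M = \mathbb S^n$, let $\alpha > 0$, and let $\Xi$ be admissible. Suppose that
\[ \limsup_{r \to 0}\, r^{-\alpha}\, \Xi(1/r)\, \nu(B(y_0;r)) > 0 \]
for some $y_0$. Then there are $c > 0$ and a sequence of eigenfunctions with $\lambda \to \infty$ such that
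\[ \|\varphi_\lambda\|_{L^p(\nu)} \geq c\, \lambda^{\frac{n-1}{2} - \frac{\alpha}{p}}\, \Xi(4\lambda)^{-1/p} \qquad \text{for } 1 \leq p \leq \infty. \]
\end{theorem}

\noindent {\bf Remark:} The paper \cite{EP22} also constructs random Cantor measures that satisfy the hypotheses of the last two theorems. That construction is independent of the eigenfunction estimates, and we do not revisit it.

\subsection{Overview of the proof}
Set
\[ k(x,y) := \bigl(1 + \lambda d_g(x,y)\bigr)^{-\frac{n-1}{2}}. \]
The argument of \cite{EP22}, which follows \cite{BGT07}, has four stages. One represents the projector as an oscillatory integral. A second use of stationary phase bounds the kernel of $TT^*$ by $C\lambda^{n-1}k$. One then applies a generalized Young inequality, and sums over dyadic annuli. Most of the difficulty lies in the first two stages, which are quoted from \cite{BGT07}. We proceed as follows.

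\begin{enumerate}[1.]
\item Suitably weighted spherical means about $x$ turn $\Delta - V_x$ into the Euclidean Laplacian, for a smooth potential $V_x$. Hence the smoothed projector of $-\Delta + V_x$, evaluated at $x$, is given \emph{exactly} by a Euclidean kernel.
\item Removing the potential costs $O(\lambda^{-1})$ in the $L^2$ operator norm.
\item This error is harmless in every dimension. Eigenfunctions are controlled by their averages at scale $1/\lambda$, so a measure $\sigma$ can be smoothed at that scale. The error then contributes no more than the part of $\lambda^{n-1}\iint k \, d\sigma \, d\sigma$ where $d_g(x,y) < 2/\lambda$.
\item The resulting energy estimate gives the $L^p$ bounds by Jensen's inequality.
\end{enumerate}

Several ingredients are borrowed. The weight in step 1 is the leading Hadamard coefficient, and the potential is the one in the heat kernel formula of Elworthy and Truman \cite{ET82}. In step 2 we freeze a variable and recover it by Sobolev embedding, a familiar device from the $L^2$ theory of pseudodifferential operators. Discarding errors that are small in $L^2$ is routine in the semiclassical approach \cite{KTZ07}, and measures are smoothed at scale $1/\lambda$ in \cite{GMX, HH}. The energy estimate is an analogue of Mattila's bound for spherical averages \cite{M87}, and is implicit in the kernel bound of \cite{BGT07}. The final dyadic sum and the use of Frostman's lemma are as in \cite{EP22}. Our contribution is to combine steps 1--3 so that no pointwise remainder estimate is needed.

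\subsection{Layout of the paper}
Section \ref{sec-tools} carries out steps 1 and 2, and Section \ref{sec-energy} step 3. Theorems \ref{thm-ball} and \ref{thm-sets} are proved in Section \ref{sec-proofs}, and Theorem \ref{thm-sharp} in Section \ref{sec-sharp}. Apart from calculus on manifolds and Fourier inversion, the upper bounds use only the spectral theorem, Sobolev embedding, finite propagation speed in $\R^n$ and Frostman's lemma.

\section{Geometric tools} \label{sec-tools}

\noindent In Sections \ref{sec-tools} and \ref{sec-energy}, constants depend only on $(M,g)$.

\subsection{Weighted spherical means}
Fix $\delta \in (0, \frac12]$ with $2\delta$ smaller than the injectivity radius. Identify each $T_xM$ isometrically with $\R^n$, and let $J$ be the volume density in normal coordinates, so that $dy = J(x,y)\, d\xi$ for $y = \exp_x \xi$. Choose a positive function $a \in C^\infty(M \times M)$ that equals $J^{-1/2}$ where $d_g(x,y) \leq 2\delta$. Define
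\[ a_x := a(x, \cdot), \qquad V_x := \frac{\Delta a_x}{a_x}. \]
Then $V(x,y) := V_x(y)$ is smooth on $M \times M$. For $u \in C^\infty(M)$, let
\[ A_x u(\xi) := \int_{O(n)} \frac{u}{a_x}\bigl(\exp_x (R\xi)\bigr)\, dR, \qquad |\xi| < 2\delta, \]
where $dR$ is the Haar probability measure. This is a smooth radial function, and $A_xu(0) = u(x)$.

We regard a radial function $h$ on $\R^n$ also as a function of $r = |\xi|$. If $h$ is bounded and supported in $\{|\xi| < 2\delta\}$, put $\tilde h(y) := h(d_g(x,y))$. Since $d\xi = a_x^2\, dy$,
\begin{equation} \label{pairing}
\int_{\R^n} h\, A_x u \, d\xi = \int_M a_x \tilde h\, u \, dy.
\end{equation}
Let $\Delta_0$ denote the Laplacian of $\R^n$.

\begin{lemma} \label{lem-intertwine}
For $u \in C^\infty(M)$, we have $\Delta_0 A_x u = A_x (\Delta - V_x) u$.
\end{lemma}

\begin{proof}
Let $h$ be smooth, radial and compactly supported in $\{0 < |\xi| < 2\delta\}$. In polar coordinates about $x$ the volume element is $a_x^{-2} r^{n-1} dr\, d\theta$. Therefore
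\[ \Delta \tilde h = h'' + \Bigl( \frac{n-1}{r} - \frac{2\, \partial_r a_x}{a_x} \Bigr) h'. \]
In $\Delta(a_x \tilde h) = a_x \Delta \tilde h + 2 (\partial_r a_x) h' + \tilde h \Delta a_x$, the terms containing $\partial_r a_x$ cancel. This leaves $(\Delta - V_x)(a_x \tilde h) = a_x \widetilde{\Delta_0 h}$. By \eqref{pairing} and Green's identity,
\[ \int h\, A_x (\Delta - V_x) u \, d\xi = \int_M a_x \widetilde{\Delta_0 h}\, u \, dy = \int h\, \Delta_0 A_x u \, d\xi. \]
Both sides of the asserted identity are continuous and radial, so they are equal.
\end{proof}

\noindent The standard mean value inequality at scale $1/\lambda$ is a quick consequence.

\begin{lemma} \label{lem-mean}
If $\varphi_\lambda$ is real, then $|\varphi_\lambda(x)| \leq C \lambda^n \int_{B(x; 1/\lambda)} |\varphi_\lambda| \, dy$ for all $x \in M$.
\end{lemma}

\begin{proof}
Let $u = (\varphi_\lambda^2 + \epsilon)^{1/2}$ with $\epsilon > 0$. By convexity, $\Delta u \geq -\lambda^2 \varphi_\lambda^2/u \geq -\lambda^2 u$. Put $\Lambda = (\delta^{-1} + \|V\|_\infty^{1/2})\lambda$. By Lemma \ref{lem-intertwine}, the positive function $m = A_x u$ satisfies $\Delta_0 m \geq -\Lambda^2 m$. The function $q = 1 - \Lambda^2 r^2$ satisfies $\Delta_0 q \leq -\Lambda^2 q$. So for $0 < r < 1/\Lambda$,
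\[ \bigl( r^{n-1} (q m' - m q') \bigr)' = r^{n-1} (q \Delta_0 m - m \Delta_0 q) \geq 0. \]
Thus $m/q$ is nondecreasing there, and $m \geq u(x)\, q$. Integrate this over $\{|\xi| < 1/\Lambda\}$, use \eqref{pairing}, and let $\epsilon \to 0$.
\end{proof}

\subsection{The smoothed spectral projector}
Let $P = \sqrt{-\Delta}$. Fix a real, even $\chi \in C_c^\infty(-\delta, \delta)$ with $\widehat\chi \geq 0$ and $\widehat\chi(0) = 2$; for example, convolve an even bump function with itself and normalize. Define
\[ f(\tau) := \int \chi(t) \cos(\lambda t) \cos(\tau t)\, dt = \tfrac12 \bigl[ \widehat\chi(\tau - \lambda) + \widehat\chi(\tau + \lambda) \bigr]. \]
Then $f \geq 0$ and $f(\lambda) \geq 1$. The Euclidean counterpart of $f(P)$ is convolution with the radial function
\[ K(\xi) := (2\pi)^{-n} \int_{\R^n} f(|\zeta|)\, e^{i \xi \cdot \zeta}\, d\zeta. \]
Fix a radial $\eta \in C_c^\infty(\{|\xi| < 2\delta\})$ with $\eta = 1$ for $|\xi| \leq \delta$, and transplant $K$ to $M$ by setting
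\[ Tu(x) := \int_M a(x,y)\, (\eta K)\bigl(d_g(x,y)\bigr)\, u(y)\, dy. \]

\begin{proposition} \label{prop-compare}
We have $\| f(P) - T \|_{L^2(M) \to L^2(M)} \leq C \lambda^{-1}$.
\end{proposition}

\begin{proof}
By density we may take $u \in C^\infty(M)$. For each $z \in M$, let $U(t,z,y)$ solve
\[ \partial_t^2 U = (\Delta_y - V_z) U, \qquad U|_{t=0} = u(y), \qquad \partial_t U|_{t=0} = 0. \]
Equivalently, with $P$ acting in $y$,
\begin{equation} \label{duhamel}
U(t) = \cos(tP) u + W(t), \qquad W(t) := - \int_0^t \frac{\sin((t-s)P)}{P} \bigl[ V U(s) \bigr] ds.
\end{equation}
Picard iteration of \eqref{duhamel} converges in every Sobolev space on $M \times M$, so $U$ exists and is smooth in $(t,z,y)$.

\medskip
\noindent \emph{An exact formula on the diagonal.} Fix $x \in M$. By Lemma \ref{lem-intertwine}, the function $A_x [U(t,x,\cdot)](\xi)$ solves the Euclidean wave equation for $|\xi| < 2\delta$, with initial data $(A_x u, 0)$. Its value at $\xi = 0$ is $U(t,x,x)$. By finite propagation speed, for $|t| < \delta$ this value is the same as for the solution on $\R^n$ with data $(\eta A_x u, 0)$:
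\[ U(t,x,x) = (2\pi)^{-n} \int_{\R^n} \cos(t|\zeta|)\, \widehat{\eta A_x u}(\zeta)\, d\zeta. \]
Multiply by $\chi(t) \cos(\lambda t)$ and integrate in $t$. The right side becomes $\int K \eta A_x u \, d\xi$, which is $Tu(x)$ by \eqref{pairing}. On the left, the term $\cos(tP)u$ in \eqref{duhamel} gives $f(P)u(x)$. Hence
\begin{equation} \label{difference}
Tu(x) - f(P)u(x) = \int \chi(t) \cos(\lambda t)\, W(t,x,x)\, dt.
\end{equation}

\medskip
\noindent \emph{The size of $W$.} For functions $F(z,y)$ on $M \times M$, let
\[ \|F\|_*^2 := \|(1 - \Delta_z)^{n/2} F\|_{L^2(M \times M)}^2 = \int_M \|F(\cdot, y)\|_{H^n(M)}^2 \, dy. \]
Multiplication by the smooth function $V$ is bounded in this norm. The operators $\cos(tP)$ and $\sin(tP)/P$ commute with $\Delta_z$, so their norms are at most $1$ and $|t|$. Also $\|u\|_* = C\|u\|_2$, since $u$ does not depend on $z$. Gronwall's inequality applied to \eqref{duhamel} gives $\|U(t)\|_* \leq C \|u\|_2$ for $|t| \leq \delta$. Since $\partial_t W = -\int_0^t \cos((t-s)P) [VU(s)]\, ds$, it follows that
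\begin{equation} \label{W-bound}
\|W(t)\|_* + \|\partial_t W(t)\|_* \leq C \|u\|_2, \qquad |t| \leq \delta.
\end{equation}

By Sobolev embedding, $|F(x,x)| \leq C \|F(\cdot, x)\|_{H^n(M)}$. So the restriction of $F$ to the diagonal has $L^2(M)$ norm at most $C\|F\|_*$. Integrating by parts once in \eqref{difference}, we obtain
\[ \|Tu - f(P)u\|_2 \leq \frac{C}{\lambda} \int \| \partial_t (\chi W)(t) \|_* \, dt, \]
and \eqref{W-bound} completes the proof.
\end{proof}

\section{An energy estimate} \label{sec-energy}

\noindent We first record the decay of the Euclidean kernel.

\begin{lemma} \label{lem-kernel}
For $0 \leq r \leq 1$, we have $|K(r)| \leq C \lambda^{n-1} (1 + \lambda r)^{-\frac{n-1}{2}}$.
\end{lemma}

\begin{proof}
Let $j(r)$ be the mean of $e^{i r \theta_1}$ over $\theta \in \mathbb S^{n-1}$. We recall why $|j(r)| \leq C(1+r)^{-(n-1)/2}$. The function $j$ is real, $|j| \leq 1$, and $\Delta_0 j = -j$. So $v = r^{(n-1)/2} j$ solves $v'' + v = c\, r^{-2} v$, with $c = (n-1)(n-3)/4$. Then $(v^2 + v'^2)' \leq |c|\, r^{-2} (v^2 + v'^2)$, and $v$ is bounded on $[1,\infty)$.

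In polar coordinates, $K(r) = C \int_0^\infty f(\tau)\, j(\tau r)\, \tau^{n-1} d\tau$. With $b = 1 + |\tau - \lambda|$, we have
\[ f(\tau) \leq C b^{-2n}, \qquad \tau \leq b \lambda, \qquad 1 + \lambda r \leq b\, (1 + \tau r). \]
The integrand is therefore at most $C \lambda^{n-1} (1 + \lambda r)^{-(n-1)/2}\, b^{-(n+3)/2}$ in absolute value. The last factor has bounded integral in $\tau$.
\end{proof}

\begin{proposition} \label{prop-energy}
For every finite positive Borel measure $\sigma$ on $M$,
\begin{equation} \label{energy}
\Bigl( \int |\varphi_\lambda| \, d\sigma \Bigr)^2 \leq C \lambda^{n-1} \iint k(x,x') \, d\sigma(x) \, d\sigma(x').
\end{equation}
\end{proposition}

\begin{proof}
Treating real and imaginary parts separately, we may assume that $\varphi_\lambda$ is real. Put
\[ w(y) := \lambda^n \sigma\bigl(B(y; 1/\lambda)\bigr), \qquad u := w \operatorname{sgn} \varphi_\lambda. \]
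By Lemma \ref{lem-mean} and Fubini's theorem, $\int |\varphi_\lambda|\, d\sigma \leq C \langle u, \varphi_\lambda \rangle$. Since $f \geq 0$ and $f(\lambda) \geq 1$, the spectral theorem gives $\langle u, \varphi_\lambda \rangle^2 \leq \langle f(P) u, u \rangle$. Proposition \ref{prop-compare} and Lemma \ref{lem-kernel} now yield
\begin{equation} \label{two-terms}
\Bigl( \int |\varphi_\lambda| \, d\sigma \Bigr)^2 \leq C \lambda^{-1} \int_M w^2 \, dy + C \lambda^{n-1} \iint k(y,y')\, w(y)\, w(y') \, dy \, dy'.
\end{equation}

Write $B_x = B(x; 1/\lambda)$, so that $w = \lambda^n \int \mathbf 1_{B_x}\, d\sigma(x)$ and $\operatorname{vol}(B_x) \leq C \lambda^{-n}$. If $y \in B_x$ and $y' \in B_{x'}$, then $1 + \lambda d_g(x,x') \leq 3(1 + \lambda d_g(y,y'))$. Thus $k(y,y') \leq C k(x,x')$. Taking $y = y'$ shows also that $1 \leq C k(x,x')$ whenever the two balls meet. Consequently
\[ \lambda^{2n} \operatorname{vol}(B_x \cap B_{x'}) \leq C \lambda^{n} k(x,x'), \qquad \lambda^{2n} \int_{B_x} \int_{B_{x'}} k(y,y') \, dy' \, dy \leq C k(x,x'). \]
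Integrate these inequalities against $d\sigma(x)\, d\sigma(x')$. They show that each term on the right of \eqref{two-terms} is bounded by the right side of \eqref{energy}.
\end{proof}

\section{Proof of Theorems \ref{thm-ball} and \ref{thm-sets}} \label{sec-proofs}

\begin{proof}[{\bf Proof of Theorem \ref{thm-ball}}]
For $p = \infty$, take $\sigma$ to be a point mass in \eqref{energy}. Let $2 \leq p < \infty$, and set
\[ I := \int |\varphi_\lambda|^p \, d\nu, \qquad S := \sup_{y \in \Gamma} \int k(x,y)^{p/2} \, d\nu(x). \]
We may assume that $I > 0$. Consider the probability measure $d\mu = I^{-1} |\varphi_\lambda|^p d\nu$, and apply \eqref{energy} to the finite measure $d\sigma = |\varphi_\lambda|^{-1} d\mu$. The left side equals $1$. Using $2st \leq s^2 + t^2$ with the symmetry of $k$, and then Jensen's inequality, we get
\begin{align*}
\frac{1}{C\lambda^{n-1}} &\leq \iint \frac{k(x,y)}{|\varphi_\lambda(x)|\, |\varphi_\lambda(y)|} \, d\mu(x)\, d\mu(y) \leq \iint \frac{k(x,y)}{|\varphi_\lambda(x)|^2} \, d\mu(x)\, d\mu(y) \\
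&\leq \Bigl( \iint \frac{k(x,y)^{p/2}}{|\varphi_\lambda(x)|^p} \, d\mu(x)\, d\mu(y) \Bigr)^{2/p} \leq \Bigl( \frac SI \Bigr)^{2/p}.
\end{align*}
That is,
\begin{equation} \label{Lp}
\|\varphi_\lambda\|_{L^p(\Gamma, \nu)} \leq C \lambda^{\frac{n-1}{2}} S^{1/p}.
\end{equation}

It remains to estimate $S$. For $y \in \Gamma$ and $r \geq 1/\lambda$, we have $\nu(B(y;r)) \leq C \Psi(\lambda) r^\alpha$. This follows from \eqref{ball} and monotonicity if $r \leq 1/t_0$, and from $\nu(\Gamma) = 1 \leq \Psi(\lambda)$ otherwise. Put $\beta = p(n-1)/4$ and $D = 1 + \operatorname{diam} M$. Splitting $M$ into $B(y;1/\lambda)$ and dyadic annuli, we find
\[ S \leq C \sum_{1 \leq 2^i \leq 2D\lambda} 2^{-i\beta}\, \Psi(\lambda) \Bigl( \frac{2^i}{\lambda} \Bigr)^{\alpha} \leq C\, \Psi(\lambda)\, L_p(\lambda)\, \lambda^{-\min(\alpha, \beta)}, \]
because $\beta = \alpha$ exactly when $p = p_*(\alpha)$. Since $\frac{n-1}{2} - \frac{1}{p}\min(\alpha,\beta) = \vartheta_p(\alpha)$, the theorem follows from \eqref{Lp}.
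\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-sets}}]
Let $\alpha = s - \kappa/2$. Frostman's lemma \cite[Theorem 8.8]{M95} states that a Borel set in $\R^n$ of Hausdorff dimension greater than $\alpha$ supports a probability measure giving mass at most $Cr^\alpha$ to every ball of radius $r$. Cover $M$ by finitely many bi-Lipschitz charts. The part of $\Gamma$ in one of them has dimension $s$, so $\Gamma$ supports a probability measure $\nu^{(\kappa)}$ with
\[ \nu^{(\kappa)}(B(x;r)) \leq \min(1, C r^\alpha) \leq C_\kappa r^{s - \kappa}. \]
Apply Theorem \ref{thm-ball} with $\Psi \equiv 1$. We have $\vartheta_p(\alpha) \leq \vartheta_p(s-\kappa)$ for every $p$. The inequality is strict at $p = p_*(\alpha)$, which absorbs the logarithm.
\end{proof}

\section{Conditional sharpness: Proof of Theorem \ref{thm-sharp}} \label{sec-sharp}

\begin{proof}[{\bf Proof of Theorem \ref{thm-sharp}}]
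We use the classical extremal example for large $p$. Let $Z_\ell$ be the $L^2$-normalized zonal harmonic of degree $\ell$ with pole $y_0$, so that $\lambda^2 = \ell(\ell + n - 1)$. It is a multiple of the reproducing kernel at $y_0$ of its eigenspace $\mathbb E_\ell$, and
\[ Z_\ell(y_0) = \|Z_\ell\|_\infty = \bigl( \dim \mathbb E_\ell / \operatorname{vol}(\mathbb S^n) \bigr)^{1/2} \geq c \lambda^{\frac{n-1}{2}}. \]
On each great circle, $Z_\ell$ is a trigonometric polynomial of degree at most $\ell$. Bernstein's inequality gives $|\nabla Z_\ell| \leq \ell \|Z_\ell\|_\infty$, so $Z_\ell \geq Z_\ell(y_0)/2$ on $B(y_0; 1/(2\ell))$.

By hypothesis, there are arbitrarily small $r$ with $\nu(B(y_0;r)) \geq c\, r^\alpha / \Xi(1/r)$. For such $r$, take $\ell = \lfloor 1/(2r) \rfloor$. Then $r \leq 1/(2\ell)$ and $1/r \leq 4\lambda$. Hence
\[ \|Z_\ell\|_{L^p(\nu)} \geq c \lambda^{\frac{n-1}{2}}\, \nu(B(y_0;r))^{1/p} \geq c\, \lambda^{\frac{n-1}{2} - \frac{\alpha}{p}}\, \Xi(4\lambda)^{-1/p}. \qedhere \]
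\end{proof}

\end{document}
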